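# Interpolation and concentration for couples of convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two properties of a couple $(S,K)$ of symmetric convex bodies in $\mathbb R^n$. The first is that every $K$-separated set is an interpolation set for functions with spectrum in $S$. The second is that some function is concentrated on $K$ while its Fourier transform is concentrated on $S$. Up to a factor $\log^4 n$, each property is equivalent to one volume condition over all subspaces. For weighted $l^p$-balls we find the critical values up to constants, and they are different Lorentz norms. It follows that the interpolation property is not symmetric in $S$ and $K$, even after a dilation of order $\log n$. This answers a question of Olevskii and Ulanovskii. For unconditional bodies we prove their concentration conjecture up to a factor $\log\log n$.

## 1. Introduction

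### 1.1. Interpolation and concentration

By a *body* we mean a compact convex set with non-empty interior, symmetric about the origin. The norm generated by a body $K$ is $\|\cdot\|_K$, and $K^o$ is the polar body. The Fourier transform is unitary, with kernel $(2\pi)^{-n/2}e^{-it\cdot x}$. The Paley–Wiener space $PW_S$ is formed by the $L^2$-functions with spectrum in $S$.

**Definition 1.1.** *A uniformly discrete set $\Lambda\subset\mathbb R^n$ is an interpolation set (IS) for $PW_S$ if every sequence in $l^2(\Lambda)$ is the restriction of a function from $PW_S$.*

Equivalently, there is $a>0$ such that
$$\int_S\Big|\sum_{\lambda\in\Lambda}c_\lambda e^{i\lambda\cdot t}\Big|^2dt\ge a\sum_{\lambda\in\Lambda}|c_\lambda|^2\tag{1}$$
for all finite sequences $c$.

**Definition 1.2.** (i) *$(S,K)$ is an Ingham couple if every set $\Lambda$ with $(\Lambda-\Lambda)\cap K=\{0\}$ is an IS for $PW_S$.*

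(ii) *$(S,K)$ admits concentration if there is $F$ with $\|F\|_2=1$, $\|F\|_{L^2(K)}>7/8$ and $\|\hat F\|_{L^2(S)}>7/8$.*

We measure these properties by the critical dilations
$$I(S,K):=\inf\{\rho:\ (S,\rho K)\text{ is an Ingham couple}\},$$
$$C(S,K):=\inf\{\rho:\ (S,\rho K)\text{ admits concentration}\}.$$
Clearly, $C(S,K)=C(K,S)$.

### 1.2. Known results

Ingham's theorem [8] gives $I([-1,1],[-1,1])=\pi$. Results in several variables go back to Kahane [9]; for the ball see also [1]. Olevskii and Ulanovskii [13] introduced general couples and obtained the following.

**Theorem A.** *Every Ingham couple satisfies $|S||K|\ge(2\pi)^n$. Every couple satisfies $I(S,K)\le12\,C(S,K)$.*

They also showed that $I(S,S^o)$ and $C(S,S^o)$ are of order $n$ when $S$ is an $l^p$-ball. Among the problems raised in [13] are these:

1. Which couples admit concentration?
2. Is the Ingham property symmetric in $S$ and $K$?
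3. Is $C(S,S^o)=O(n)$ for every body $S$?

Gaussian functions reduce the third problem to the $MM^*$-estimate. This gives $O(n\log n)$ in general [7], [15], and $O(n\sqrt{\log n})$ for unconditional bodies [14]. Banaszczyk [2] used the same estimate for lattices; see [3] for recent work on it. Gaussian functions cannot go below $n\sqrt{\log n}$, as the cube shows.

### 1.3. Plan of the paper

Let $\pi_E$ be the orthogonal projection onto a subspace $E\ne\{0\}$. Set
$$V(S,K):=\max_E\big(|\pi_ES|\cdot|K\cap E|\big)^{-1/\dim E},$$
where volumes are taken in $E$.

Sec. 2 contains three lemmas. In sec. 3 we solve the first problem up to a logarithmic factor, and do the same for interpolation: both $I$ and $C$ lie between constant multiples of $V$ and $V\log^4n$.

In sec. 4 we compute $I$, $C$ and $V$ for weighted $l^p$-balls. The answer to the second problem is negative, and concentration turns out not to be necessary for interpolation.

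In sec. 5 we prove that $C(S,S^o)=O(n\log\log n)$ for every unconditional body. The third problem in its full form is not solved here.

We assume $n\ge3$. We write $B_p$ for the unit $l^p$-ball, $Q:=B_\infty$, and $H_n:=\sum_{j\le n}1/j$. The constants implied by $\lesssim$ and $\asymp$ are absolute, except in sec. 4, where they may depend on the exponents $p,q$.

The quantities $I,C,V$ do not change when $(S,K)$ is replaced by $((A^T)^{-1}S,AK)$ with $A$ invertible. They are divided by $\alpha\beta$ when $(S,K)$ is replaced by $(\alpha S,\beta K)$.

## 2. Lemmas

We use the Minkowski–Hlawka theorem [5] in the following form: for every body $K$ in a Euclidean space there is a lattice $\Lambda$ of full rank with
$$\Lambda\cap K=\{0\},\qquad\det\Lambda<|K|.\tag{2}$$

**Lemma 2.1.** *Let $\Lambda$ be a lattice of full rank in a subspace $E$, and let $\Lambda^*\subset E$ be its dual. If $\Lambda$ is an IS for $PW_S$, then $\pi_ES+2\pi\Lambda^*=E$.*

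**Proof.** The sums in (1) depend only on $\pi_Et$, so (1) holds in $E$ with $\pi_ES$ in place of $S$. If the closed set $\pi_ES+2\pi\Lambda^*$ misses a point, then some non-trivial smooth $2\pi\Lambda^*$-periodic function vanishes on $\pi_ES$. The partial sums of its Fourier series contradict (1). $\square$

The next lemma is a standard form of the uncertainty principle.

**Lemma 2.2.** *Let $\dim E=d$ and $B\subset E$. Suppose that all sections of a set $A\subset\mathbb R^n$ parallel to $E$ have measure at most $a$. If $\|F\|_2=1$, $\eta>0$ and*
$$\int_A|F|^2+\int_{\pi_Et\in B}|\hat F|^2\ge1+\eta,$$
*then $a|B|\ge(2\pi)^d\eta^2$.*

**Proof.** The left side equals $\langle(\Pi+\Pi')F,F\rangle$ for two orthogonal projections. Since $\|\Pi+\Pi'\|\le1+\|\Pi\Pi'\|$, we get $\|\Pi\Pi'\|\ge\eta$. Both projections act on each plane $y+E$ separately. On such a plane the squared Hilbert–Schmidt norm of their product is at most $a|B|/(2\pi)^d$. $\square$

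Given $F$ with $\|F\|_2=1$, we denote by $X$ and $P$ random vectors with densities $|F|^2$ and $|\hat F|^2$. Set
$$U(S,K):=\inf_F\ \mathbb E\|X\|_K\cdot\mathbb E\|P\|_S.$$
This quantity is symmetric in $S,K$ and has the same invariance as $I,C,V$.

**Lemma 2.3.** *$C(S,K)\lesssim U(S,K)$ and $I(S,K)\lesssim U(S,K)$.*

**Proof.** After dilating the bodies we may assume that $\mathbb E\|X\|_K$ and $\mathbb E\|P\|_S$ are at most $1/400$. Then $\|F\|_{L^2(\mathbb R^n\setminus K)}$ and $\|\hat F\|_{L^2(\mathbb R^n\setminus S)}$ are at most $1/20$, so $(S,K)$ admits concentration.

Let $F_1$ be the function $F\mathbf 1_K$, normalized in $L^2$. The probability measure $\nu:=|\hat F_1|^2dt$ has bounded density, and $\nu(\mathbb R^n\setminus S)<1/4$.

Suppose $(\Lambda-\Lambda)\cap2K=\{0\}$, and let $T(t)=\sum c_\lambda e^{i\lambda\cdot t}$. The translates $F_1(\cdot+\lambda)$ have disjoint supports. Hence
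$$\int|T(s+t)|^2\,d\nu(t)=\sum|c_\lambda|^2\qquad\text{for every }s.$$
Integrate this against $d\nu(s)$. The region $s\notin S$ contributes at most a quarter of the total, and by symmetry so does the region $t\notin S$. Therefore
$$\int_{2S}|T|^2\,d(\nu*\nu)\ge\frac12\sum|c_\lambda|^2.$$
The density of $\nu*\nu$ is bounded, so $(2S,2K)$ is an Ingham couple. $\square$

## 3. Arbitrary couples

**Theorem 3.1.** *For all bodies $S,K\subset\mathbb R^n$,*
$$V(S,K)\lesssim I(S,K)\lesssim V(S,K)\log^4n,$$
$$V(S,K)\lesssim C(S,K)\lesssim V(S,K)\log^4n.$$

Thus the necessary condition of Theorem A becomes sufficient, up to the logarithmic factor, once it is imposed on every subspace. The lower bound for $I$ is proved by lattices, so arbitrary separated sets are at most $\log^4n$ times worse than lattices. The exponent $4$ cannot be lowered below $1$ for $I$, or below $2$ for $C$; see sec. 4.1.

Volume conditions over all subspaces were introduced by Kannan and Lovász [10] for the covering radius of a lattice; see [16]. Our proof of sufficiency adapts the variational argument of Lewis [11] and Figiel and Tomczak-Jaegermann [7] to two bodies. A related combination of this argument with volume bounds is used in [6] for vector balancing.

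### 3.1. Necessary condition

Let $\dim E=d$. Suppose $(S,\rho K)$ is an Ingham couple. Apply (2) to the body $\rho K\cap E$. By Lemma 2.1,
$$|\pi_ES|\ge\frac{(2\pi)^d}{\det\Lambda}>\frac{(2\pi)^d}{\rho^d|K\cap E|}.$$
Hence $I\ge2\pi V$.

Suppose now that $(S,\rho K)$ admits concentration. Among parallel sections of a body the central one is the largest. So Lemma 2.2 with $\eta=1/2$ gives $\rho^d|K\cap E||\pi_ES|\ge(2\pi)^d/4$. Hence $C\ge\frac\pi2V$.

### 3.2. Sufficient condition

Let $G$ be a standard Gaussian vector in $\mathbb R^n$. We need two classical facts, both proved in [15].

*Pisier's inequality.* If $L\subset\mathbb R^n$ is a body, $v:\mathbb R^n\to L$ is measurable and $M:=\mathbb E\,v(G)G^T$, then $\mathbb E\|MG\|_L\lesssim\log n$.

*Urysohn's inequality.* If $L\subset\mathbb R^d$ is a body and $G$ is standard Gaussian in $\mathbb R^d$, then $|L|^{1/d}\lesssim d^{-1}\,\mathbb E\|G\|_{L^o}$.

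By Lemma 2.3, it suffices to prove
$$U(S,K)\lesssim V(S,K)\log^4n.\tag{3}$$

1\. Gaussian functions $F$ show that $U\le\Gamma$, where
$$\Gamma:=\min_A\ \mathbb E\|AG\|_K\cdot\mathbb E\|(A^T)^{-1}G\|_S.$$
The minimum exists, since the product is invariant under scaling of $A$ and exceeds a positive multiple of $\|A\|\|A^{-1}\|$. By linear invariance we may assume it is attained at the identity. Write $\ell_K:=\mathbb E\|G\|_K$ and $\ell_S:=\mathbb E\|G\|_S$.

2\. The gradient $v$ of $\|\cdot\|_K$ exists a.e. and takes values in $K^o$. Integration by parts shows that $M_K:=\mathbb E\,v(G)G^T$ is the Hessian at the origin of the convex function $y\mapsto\mathbb E\|G+y\|_K$. So $M_K$ is symmetric and non-negative. By Euler's identity, its trace is $\ell_K$. Define $M_S$ in the same way.

Take $A=e^{\tau B}$ with $B$ symmetric, and differentiate the logarithm of the product at $\tau=0$. We get $\operatorname{tr}(BM_K)/\ell_K=\operatorname{tr}(BM_S)/\ell_S$. Hence
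$$M_K/\ell_K=M_S/\ell_S=:M,\qquad\operatorname{tr}M=1.$$
By Pisier's inequality,
$$\mathbb E\|MG\|_{K^o}\lesssim\frac{\log n}{\ell_K},\qquad\mathbb E\|MG\|_{S^o}\lesssim\frac{\log n}{\ell_S}.$$

3\. Let $m_1\ge\dots\ge m_n$ be the eigenvalues of $M$. Their sum is $1$, so $dm_d\ge1/H_n$ for some $d$. Let $E$ be spanned by the first $d$ eigenvectors. By the contraction principle,
$$m_d\,\mathbb E\|\pi_EG\|_{K^o}\le\mathbb E\|MG\|_{K^o}.$$
The polar of $\pi_EK$ in $E$ is $K^o\cap E$. So Urysohn's inequality gives
$$|K\cap E|^{1/d}\le|\pi_EK|^{1/d}\lesssim\frac{\log n}{dm_d\,\ell_K}\lesssim\frac{\log^2n}{\ell_K}.$$
Similarly, $|\pi_ES|^{1/d}\lesssim\log^2n/\ell_S$. Multiplying, we get $V\gtrsim\Gamma/\log^4n$. This proves (3) and the theorem. $\square$

Since $U$ is symmetric, Lemma 2.3 and (3) also give

**Corollary 3.1.** *$I(K,S)\lesssim I(S,K)\log^4n$.*

## 4. Weighted $l^p$-balls

### 4.1. Critical values

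Let $1\le p,q\le\infty$, not both infinite, and let $b_1\ge\dots\ge b_n>0$. In this section
$$S=B_p,\qquad K=\{x:\|(b_jx_j)\|_q\le1\},\qquad\frac1r=\frac1p+\frac1q.$$
We use the Lorentz quasi-norms
$$\|b\|_{r,s}:=\Big(\sum_j\frac{(j^{1/r}b_j)^s}{j}\Big)^{1/s},\qquad\|b\|_{r,\infty}:=\max_jj^{1/r}b_j.$$
Note that $\|b\|_{r,r}=\|b\|_r$.

**Theorem 4.1.** *With constants depending only on $p$ and $q$,*
$$I(S,K)\asymp\|b\|_{r,p},\qquad I(K,S)\asymp\|b\|_{r,q},$$
$$C(S,K)\asymp\|b\|_{r,r},\qquad V(S,K)\asymp\|b\|_{r,\infty}.$$

Take $p=\infty$, $q=1$ and $b_j=1/j$. Then $I(S,K)\asymp1$, while $I(K,S)\asymp C(S,K)\asymp\log n$. So we obtain

**Corollary 4.1.** *The Ingham property is not symmetric, and it does not imply concentration. Both statements remain true after a dilation by $c\log n$, where $c>0$ is an absolute constant.*

**Example 4.1.** Let $W=\{x:\sum|x_j|/j\le1\}$. By Proposition 4.1 below, $(720Q,W)$ is an Ingham couple for every $n$. The couple $(W,720Q)$ is not, as soon as $\pi H_n>720$. Indeed, take $720<R<\pi H_n$ and $\Lambda=R\mathbb Z^n$. The point $(\pi/R,\dots,\pi/R)$ is not in $W+2\pi\Lambda^*$, and Lemma 2.1 applies.

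**Example 4.2.** Let $S$ be the Euclidean ball and $K$ an ellipsoid with semi-axes $a_1\le\dots\le a_n$. Then
$$I\asymp\Big(\sum_j\frac j{a_j^2}\Big)^{1/2},\qquad C\asymp\sum_j\frac1{a_j},\qquad V\asymp\max_j\frac j{a_j}.$$
So the three critical values differ already for ellipsoids.

**Example 4.3.** For $p=q=1$ and $b_j=j^{-2}$ we have $V\asymp1$, $I\asymp\log n$ and $C\asymp\log^2n$.

### 4.2. A sufficient condition which does not use concentration

For $1\le q<\infty$ set
$$W_q:=\Big\{x:\sum_j\frac{|x_j|^q}j\le1\Big\},\qquad W_\infty:=Q,\qquad\omega(x):=\sum_j\log(1+x_j^2).$$

**Lemma 4.1.** *Let $q<\infty$ and let $k\ge1$ be an integer. The set $\{\omega\le k\}$ can be split into at most $e^{(q+7)k}$ parts, each of diameter at most $10$ in the norm of $W_q$.*

**Proof.** Put $\delta_j:=(j/k)^{1/q}$. Given $x$ with $\omega(x)\le k$, round each $x_j$ towards zero to a point $x_j^*\in\delta_j\mathbb Z$. Then $\omega(x^*)\le k$ and $|x_j-x_j^*|\le\min(|x_j|,\delta_j)$.

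Each term of $\sum|x_j-x_j^*|^q/j$ is at most $1/k$. There are at most $k$ indices $j\le k$, and at most $2k$ indices with $|x_j|>1$. For the other indices $x_j^2\le2\log(1+x_j^2)$, so their contribution is at most
$$\sum_{j>k,\ |x_j|\le1}\frac{|x_j|}j\le(2k)^{1/2}\Big(\sum_{j>k}j^{-2}\Big)^{1/2}\le\sqrt2.$$
Hence $\|x-x^*\|_{W_q}\le5$. We group the points $x$ according to $x^*$.

The number of possible points $x^*$ is at most
$$e^{qk}\prod_j\sum_{l\in\mathbb Z}(1+l^2\delta_j^2)^{-q}.$$
For $j\le k$ the inner sum is at most $1+\pi/\delta_j\le5k/j$, and the product of these factors is at most $(5e)^k$. For $j>k$ it is at most $1+4(k/j)^2$, and the product is at most $e^{4k}$. The lemma follows. $\square$

**Proposition 4.1.** *Let $q<\infty$ and $m=\lceil2q\rceil+16$. Then $(4mQ,10W_q)$ is an Ingham couple in every dimension.*

**Proof.** The function
$$\psi(x):=\prod_j\Big(\frac{\sin2x_j}{2x_j}\Big)^{2m}$$
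equals $\int e^{ix\cdot t}d\nu(t)$ for a probability measure $\nu$ on $4mQ$ with bounded density. The elementary inequality $(\sin2s/2s)^2\le(1+s^2)^{-1}$ gives $0\le\psi\le e^{-m\omega}$.

Let $(\Lambda-\Lambda)\cap10W_q=\{0\}$, and fix $\lambda_0\in\Lambda$. If $\omega(x)\le1$, then $\sum x_j^2\le e-1$, and so $\|x\|_{W_q}\le2$. Therefore $\omega(\lambda-\lambda_0)>1$ for $\lambda\ne\lambda_0$. By Lemma 4.1, at most $e^{(q+7)k}$ points of $\Lambda$ satisfy $\omega(\lambda-\lambda_0)\le k$. Consequently,
$$\sum_{\lambda\ne\lambda_0}\psi(\lambda-\lambda_0)\le\sum_{k\ge2}e^{(q+7)k-m(k-1)}\le\sum_{k\ge2}e^{-2(k-1)}<\frac12.$$
By Schur's test,
$$\int\Big|\sum c_\lambda e^{i\lambda\cdot t}\Big|^2d\nu=\sum_{\lambda,\lambda'}c_\lambda\bar c_{\lambda'}\psi(\lambda-\lambda')\ge\frac12\sum|c_\lambda|^2,$$
which implies (1). $\square$

### 4.3. Proof of Theorem 4.1

A diagonal map transforms $(K,S)$ into a couple of the same form, with $p$ and $q$ interchanged. So the second formula follows from the first. We shall use the estimate $|B_p^d|^{1/d}\lesssim d^{-1/p}$ for the unit $l^p$-ball of $\mathbb R^d$.

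1\. *Upper bound for $C$.* Fix a Schwartz function $\phi$ on $\mathbb R$ with $\|\phi\|_2=1$. We take $\phi$ compactly supported if $q=\infty$, and $\hat\phi$ compactly supported if $p=\infty$. Set
$$\sigma_j:=b_j^{r/p},\qquad F(x):=\prod_j\sigma_j^{1/2}\phi(\sigma_jx_j).$$
Then $\mathbb E\|P\|_S\lesssim\|\sigma\|_p$ and $\mathbb E\|X\|_K\lesssim\|(b_j/\sigma_j)\|_q$. The product of these two norms is $\|b\|_r$. By Lemma 2.3, both $C$ and $I$ are $\lesssim\|b\|_r$.

2\. *Lower bound for $C$.* Let $F$ realize concentration for $(S,\rho K)$. Choose $\alpha_j,\beta_j$ so that
$$\mathbb P(|X_j|>\alpha_j)=\mathbb P(|P_j|>\beta_j)=1/3.$$
Since $\mathbb P(X\notin\rho K)<15/64$, we have $\mathbb P(|X_j|>\alpha_j,\ X\in\rho K)>1/11$ for each $j$. Taking the expectation of $\sum|b_jX_j|^q$ over the event $X\in\rho K$, we get $\|(b_j\alpha_j)\|_q\le11\rho$. For $q=\infty$ this bound is immediate. Similarly, $\|\beta\|_p\le11$.

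Lemma 2.2, applied to the $j$-th axis with $\eta=1/3$, gives $\alpha_j\beta_j\ge1/6$. By Hölder's inequality, $\|b\|_r\le6\|(b_j\alpha_j)\|_q\|\beta\|_p\lesssim\rho$.

3\. *Upper bound for $I$.* If $q=\infty$, then $r=p$ and step 1 applies. Let $q<\infty$. Put $\sigma_j:=j^{1/q}b_j$ and $A:=\operatorname{diag}(\sigma_j)$. Then
$$AK=W_q,\qquad A^{-1}S\supset\|\sigma\|_p^{-1}Q.$$
Since $\|\sigma\|_p=\|b\|_{r,p}$, the bound follows from Proposition 4.1.

4\. *Lower bound for $I$.* Let $(S,\rho K)$ be an Ingham couple. For integers $i\ge0$ with $2^i\le n$, let $E_i$ be spanned by the coordinate vectors $e_j$ with $2^{i-1}<j\le2^i$. Its dimension is $d_i\asymp2^i$. By (2), there is a lattice $\Lambda_i\subset E_i$ with
$$\Lambda_i\cap\rho K=\{0\},\qquad(\det\Lambda_i)^{1/d_i}\lesssim\rho\,2^{-i/q}/b_{2^i}.$$
Comparing volumes, we find a point $t_i\in E_i$ whose $l^p$-distance $s_i$ from $2\pi\Lambda_i^*$ satisfies
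$$s_i\gtrsim2^{i/r}b_{2^i}/\rho.$$

The lattice $\Lambda=\bigoplus\Lambda_i$ meets $\rho K$ only at the origin, because $\pi_{E_i}K=K\cap E_i$. So it is an IS for $PW_S$. The $l^p$-distance from $\sum t_i$ to $2\pi\Lambda^*$ equals $\|(s_i)\|_p$, and by Lemma 2.1 it is at most $1$. Since $b$ decreases,
$$\rho\gtrsim\|(2^{i/r}b_{2^i})_i\|_p\gtrsim\|b\|_{r,p}.$$

5\. *Estimates for $V$.* The span of $e_1,\dots,e_d$ gives $V\gtrsim d^{1/r}b_d$ for every $d$.

Conversely, assume $b_j\le j^{-1/r}$, and let $A:=\operatorname{diag}(j^{-1/p})$. Then $A^{-1}S=W_p$ and $AK\supset W_q$. Projections contain sections, so it suffices to check that
$$|W_s\cap E|^{1/d}\gtrsim1,\qquad s\in\{p,q\},$$
for every subspace $E$ of dimension $d$.

For $s=\infty$ this is Vaaler's theorem [17], which says that $|Q\cap E|\ge2^d$. Let $s<\infty$. The ball $\sqrt d\,B_2\cap E$ has volume at least $1$ and lies in $\{\omega\le d\}$. By Lemma 4.1, it is covered by $e^{(s+7)d}$ translates of $10W_s\cap E$. This finishes the proof. $\square$

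## 5. Polar couples

### 5.1. Unconditional bodies

A body is *unconditional* if it is invariant under all changes of signs of the coordinates.

**Theorem 5.1.** *There is an absolute constant $c$ such that, for every unconditional body $S\subset\mathbb R^n$, the couple $(S,\,c\,n\log\log n\,S^o)$ admits concentration.*

The factor $n$ is necessary. Indeed, Santaló's inequality gives $V(S,S^o)\gtrsim n$, and Theorem 3.1 applies.

The function $F$ will be a product of functions of one variable. In each variable, one of the two coordinates $X_j,P_j$ is bounded, while the other takes large values with small probability. We split the variables into two groups so that these rare large values are harmless on both sides.

Throughout this section $K:=S^o$ and $N:=\lceil\log n\rceil$. The norms $\|\cdot\|_K$ and $\|\cdot\|_S$ are dual to each other, and both increase with the moduli of the coordinates.

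### 5.2. Lemmas

Given $0<\delta\le1$, let $\xi=(\xi_1,\dots,\xi_n)$ have independent coordinates with
$$\mathbb P(\xi_j=1)=\mathbb P(\xi_j=-1)=\delta/2,\qquad\mathbb P(\xi_j=0)=1-\delta.$$

**Lemma 5.1.** *There is a positive diagonal matrix $D$ such that*
$$\mathbb E\|D\xi\|_K\cdot\mathbb E\|D^{-1}\xi\|_S\lesssim\delta\,nN^2.$$

This is an $MM^*$-estimate for sparse vectors. Step 2 below is modelled on proofs of Pisier's inequality by means of inequalities for polynomials, see [4], [15].

**Proof.** 1. Passing to a $2$-equivalent unconditional norm, we may assume that $\|\cdot\|_K$ is continuously differentiable off the origin. Let $v$ be its gradient, with $v(0):=0$. It takes values in $S$.

Choose $D$ with $\det D=1$ that minimizes $\ell:=\mathbb E\|D\xi\|_K$, and set $f(\xi):=v(D\xi)$. The Lagrange conditions and Euler's identity give
$$\mathbb E\big(f^{j}(\xi)\,D_j\xi_j\big)=\ell/n,\qquad j=1,\dots,n,$$
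where $f^j$ is the $j$-th coordinate of $f$. This coordinate is odd in $\xi_j$ and even in the other variables. Hence $\mathbb Ef=0$, and
$$\sum_j\mathbb E(f\,|\,\xi_j)=\frac{\ell}{\delta n}D^{-1}\xi.\tag{4}$$

2\. Let $f=\sum_{k\ge1}f_k$ be the orthogonal Hoeffding decomposition of $f$, in which $f_k$ collects the components involving exactly $k$ variables. The left side of (4) is $f_1$.

For $0\le\tau\le1$, the sum $\sum\tau^kf_k$ is the average of $f$ obtained by resampling each variable independently with probability $1-\tau$. So it takes values in $S$. By John's theorem, $\|\cdot\|_S$ is $\sqrt n$-equivalent to a Euclidean norm. Orthogonality then gives $\mathbb E\|f_k\|_S\le\sqrt n$ for every $k$.

Since $2^N\ge\sqrt n$, the polynomial $g(\tau):=\sum_{k\le N}\tau^kf_k$ satisfies
$$\mathbb E\|g(\tau)\|_S\le1+2^{-N}\sqrt n\le2,\qquad0\le\tau\le1/2.$$
Markov's inequality for polynomials holds, by duality, for coefficients in any normed space. On the interval $[0,1/2]$ it gives
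$$\mathbb E\|f_1\|_S=\mathbb E\|g'(0)\|_S\le8N^2.$$
Together with (4), this proves the lemma. $\square$

**Lemma 5.2.** *Let $\delta=N^{-6}$. There are a number $A$ with $1\le A\lesssim\log\log n$ and an even function $\phi\in PW_{[-A,A]}$ with $\|\phi\|_2=1$, such that a random variable $Z$ with density $|\phi|^2$ satisfies*
$$\mathbb P(|Z|>1)\le\delta,\qquad\mathbb E\big(|Z|\mathbf 1_{|Z|>eN}\big)\le3n^{-2}.$$

**Proof.** Let $s(x):=\sin x/x$. For an integer $m\ge2$ set
$$\phi(x):=\kappa\,s(x)^m\,s(x/N)^N,\qquad A:=m+1,$$
where $\kappa>0$ is the normalizing constant. For $|x|\le m^{-1/2}$, both $s(x)^{2m}$ and $s(x/N)^{2N}$ are at least $2/3$. Hence $\kappa^2\le2\sqrt m$.

For $|x|\ge1$ we have $|s(x)|\le0.85$, and so
$$\mathbb P(|Z|>1)\le2\pi\sqrt m\,(0.85)^{2m-2}.$$
This is at most $\delta$ for some $m\lesssim\log\log n$.

For $|x|>eN$ we have $s(x/N)^{2N}\le e^{-2N}\le n^{-2}$. So the expectation in the lemma is at most
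$$2\sqrt m\,n^{-2}\int_{|x|>1}|x|^{1-2m}dx=\frac{2\sqrt m}{m-1}\,n^{-2}\le3n^{-2}.\qquad\square$$

### 5.3. Proof of Theorem 5.1

1\. By Lozanovskii's theorem [12], there are positive numbers $a_j$ with $\|(a_j)\|_K=1$ and $\|(1/a_j)\|_S=n$. After a diagonal change of variables we may assume that
$$\|(1,\dots,1)\|_K=1,\qquad\|(1,\dots,1)\|_S=n.\tag{5}$$
In particular, $\|e_j\|_K\le1$ and $\|e_j\|_S\le n$.

2\. Apply Lemma 5.1 with $\delta=N^{-6}$, and scale $D$ so that $\mathbb E\|D\xi\|_K=1$. Then $\mathbb E\|D^{-1}\xi\|_S\lesssim nN^{-4}$. Let
$$J:=\{j:D_j\ge N^3\},$$
and let $J'$ be the complementary set of indices. Denote by $\xi_J$ and $\xi_{J'}$ the corresponding coordinate projections of $\xi$. By monotonicity of the norms,
$$\mathbb E\|\xi_J\|_K\le N^{-3},\qquad\mathbb E\|\xi_{J'}\|_S\lesssim nN^{-1}.\tag{6}$$

3\. Take $\phi$ and $A$ from Lemma 5.2, and set
$$F(x):=\prod_{j\in J}\phi(x_j)\prod_{j\in J'}A^{1/2}\hat\phi(Ax_j).$$
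Then $\|F\|_2=1$, and each of the vectors $X$, $P$ has independent coordinates.

- For $j\in J$, the coordinate $X_j$ is distributed as $Z$, and $|P_j|\le A$.
- For $j\in J'$, we have $|X_j|\le1$, and $P_j$ is distributed as $AZ$.

Let $Z_j$ be independent copies of $Z$. Since $\mathbb P(|Z|>1)\le\delta$, we can realize them together with $\xi$ so that $\mathbf 1_{|Z_j|>1}\le|\xi_j|$. Then
$$|Z_j|\le1+eN|\xi_j|+|Z_j|\mathbf 1_{|Z_j|>eN}.$$
Using (5), (6) and Lemma 5.2, we obtain
$$\mathbb E\|X\|_K\le1+eN\,\mathbb E\|\xi_J\|_K+3/n\lesssim1,$$
$$\mathbb E\|P\|_S\le A\big(n+eN\,\mathbb E\|\xi_{J'}\|_S+3\big)\lesssim An.$$
Hence $U(S,S^o)\lesssim n\log\log n$, and the theorem follows from Lemma 2.3. $\square$

### 5.4. Questions

1\. Can the factor $\log\log n$ be removed from Theorem 5.1? Does the theorem hold for bodies which are not unconditional?

2\. The only case excluded from Theorem 4.1 is $p=q=\infty$. It contains the question from [13] of whether $I(Q,Q)$ is bounded. We do not know the answer.

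3\. The largest value of $I(K,S)/I(S,K)$ in dimension $n$ lies between constant multiples of $\log n$ and $\log^4n$. What is its true order?
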